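\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hdet}[1]{{\textstyle\det^{[#1]}}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\title{\bfseries Hyperdeterminantal expressions for Jack functions\\ of arbitrary shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsumoto wrote the rectangular Jack functions with parameter $1/m$ as hyperdeterminants of order $2m$ in one-row functions. We extend his formula, with the same order and explicit entries, to all partitions with two distinct parts. For any partition with $r$ distinct parts we obtain a hyperdeterminant of order $O(m^3r^3)$ whose size is the length of the partition. For $m\ge2$ we prove that the order must grow at least like $\log r$, so order $2m$ cannot serve for all shapes. For parameters not of the form $1/m$, no bounded order suffices even for rectangles.

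\medskip\noindent
{\bf MSC-class}: primary 05E05; secondary 15A15, 33C52\\
{\bf Key words}: Jack function, Jacobi-Trudi formula, hyperdeterminant, Sekiguchi operator, Baker-Akhiezer function.
\end{abstract}

\section{Introduction}

The Jacobi-Trudi formula
$$s_\lambda=\det(h_{\lambda_j+i-j})_{1\le i,j\le \ell(\lambda)}$$
builds every Schur function from the one-row functions $h_k$. It is natural to ask whether the Jack function $Q^{(\alpha)}_\lambda$, $\alpha>0$, can be built in a similar way from the functions $g_k=Q^{(\alpha)}_{(k)}$. Lassalle and Schlosser \cite{LS} expanded $Q_\lambda^{(\alpha)}$ in the $g_k$ as a multiple sum. There are also iterated integral and vertex operator formulas \cite{AMOS,CJ1}, and determinants whose rows are indexed by partitions \cite{LLM}.

A formula closer to the classical one uses Cayley's hyperdeterminant. Write $[n]=\{1,\dots,n\}$. For even $d$, the hyperdeterminant of {\it order} $d$ and {\it size} $n$ is
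$$\hdet{d}(A(i_1,\dots,i_d))_{[n]}=\frac1{n!}\sum_{\sigma\in\fS_n^d}\sgn(\sigma)\prod_{i=1}^nA(\sigma_1(i),\dots,\sigma_d(i)),$$
where $\sgn(\sigma)=\prod_k\sgn(\sigma_k)$. For positive integers $m$, Matsumoto \cite{Mat} proved
\begin{equation}\label{eq:Mat}
Q^{(1/m)}_{(L^n)}=\frac{n!\,(m!)^n}{(mn)!}\,\hdet{2m}(g_{L+i_1+\dots+i_m-j_1-\dots-j_m})_{[n]}.
\end{equation}
Belbachir, Boussicault and Luque \cite{BBL} extended this to the almost rectangular shapes $((L+1)^p,L^q)$. Cai \cite{Cai} gave a Macdonald analogue for those shapes, and Cai and Jing \cite{CJ2} wrote the rectangular Macdonald functions at $t=q^m$ as deformed hyperdeterminants. We know of no earlier formula of this kind that covers a wider class of shapes.

We treat all shapes and all $\alpha>0$. Let $d(\alpha,r)$ be the least even $d$ with the following property: whenever $\lambda$ has at most $r$ distinct parts, $Q_\lambda^{(\alpha)}$ is a hyperdeterminant of order $d$ and size $\ell(\lambda)$ whose entries are complex linear combinations of the $g_k$. Put $d(\alpha,r)=\infty$ if there is no such $d$. Thus $d(1,r)=2$, and \eqref{eq:Mat} gives $d(1/m,1)\le2m$. Our main result is the following.

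\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for all positive integers $m$ and $r$:
\begin{enumerate}
\item[\rm(a)] $d(1/m,2)\le 2m$;
\item[\rm(b)] $d(1/m,r)\le Cm^3r^3$;
\item[\rm(c)] $d(1/m,r)\ge\frac12\log_2r-2$ if $m\ge2$;
\item[\rm(d)] $d(\alpha,r)=\infty$ if $1/\alpha$ is not an integer.
\end{enumerate}
\end{thm}

Part (a) comes from an explicit identity. For $\lambda=(L_1^p,L_2^q)$ with any $L_1>L_2>0$, we have
$$Q^{(1/m)}_\lambda=\mathrm{const}\cdot\hdet{2m}\bigl(w(\mathbf i,\mathbf j)\,g_{\lambda_{j_1}+i_1+\dots+i_m-j_1-\dots-j_m}\bigr)_{[p+q]},$$
where the scalar $w(\mathbf i,\mathbf j)$ is zero or a product of factors linear in the indices. One would most like to have order $2m$ and size $\ell(\lambda)$ for every $\lambda$, and (c) shows that this is impossible for each $m\geq 2$. Indeed, a fixed order serves for all shapes exactly when $\alpha=1$, and an order depending only on $r$ exists exactly when $1/\alpha$ is an integer. The proof of (b) is constructive, but it does not give the entries in closed form. We leave open the gap between (b) and (c), and whether order $2m$ suffices for $r=3$.

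The automorphism $\omega_\alpha$ of \cite[\S VI-10]{Mac} sends $Q^{(\alpha)}_\lambda$ to $P^{(1/\alpha)}_{\lambda'}$ and $g_k$ to $e_k$. So each of our results has a dual form in elementary symmetric functions.

In \S2, we study hyperdeterminants in general. We bound their spaces of partial derivatives, and we show that a determinant of scalar products has a hyperdeterminantal expansion of bounded order.

In \S3, we write $Q^{(1/m)}_\lambda$ in terms of a Laurent polynomial $F_\lambda$, which we describe both by residues and by Sekiguchi operators.

In \S4, we prove the explicit formula for two distinct parts.

In \S5, we prove parts (b), (c) and (d). The Appendix \S6 shows that order $2m$ can be kept for every shape if the size is allowed to grow.

\section{Hyperdeterminants of bounded order}

\subsection{Partial derivatives}

Our lower bounds use the partial derivative method of Nisan and Wigderson \cite{NW}.

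\begin{prop}\label{prop:der}
Let $A$ be an array of order $d$ and size $N$ whose entries are polynomials of degree at most one in some indeterminates. The $k$-th order partial derivatives of $\hdet{d}(A)$ span a space of dimension at most $\binom Nk^d$.
\end{prop}

\begin{proof}
The derivative of a hyperdeterminant with respect to an entry is, up to sign, the complementary minor. By the chain rule, every $k$-th order derivative is a linear combination of the $\binom Nk^d$ minors of size $N-k$.
\end{proof}

\subsection{The cost of a function}

Let $X_1,\dots,X_n$ be finite sets. We call $i\in[n]$ a {\it site} and $x_i\in X_i$ its {\it datum}. A function $f$ on $X_1\times\dots\times X_n$ has {\it cost at most $d$} if
\begin{equation}\label{eq:cost}
f(x_1,\dots,x_n)=\sum_{\sigma\in\fS_n^d}\sgn(\sigma)\prod_{i=1}^nA_i(x_i;\sigma_1(i),\dots,\sigma_d(i))
\end{equation}
for some functions $A_i$. Here $d$ may be odd. Three facts are immediate: $\prod_ih_i(x_i)$ has cost $0$; cost is subadditive under products; and cost does not increase when we substitute $x_i=\phi_i(x_i')$ or sum over one component of a datum.

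\begin{lem}\label{lem:rules}
\begin{enumerate}
\item[\rm(i)] A determinant has cost at most $1$ if each row depends on one site only, and different rows on different sites.
\item[\rm(ii)] Copying one bit from the datum of a site to that of another adds at most $1$ to the cost.
\item[\rm(iii)] If each site $i$ holds a bit $a_i$, then supplying every site $j$ with the bit $\sum_{i<j}a_i \bmod 2$ adds at most $2$ to the cost.
\item[\rm(iv)] Let each site hold a letter from $[k]$ or a blank, and let $\phi$ be the word formed by the letters, read in the order of the sites. Then $(-1)^{\inv\phi}$ has cost at most $2k$, where $\inv$ counts inversions.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), add an identity block to reach size $n$. In particular we may always increase $d$ in \eqref{eq:cost}. For bits $b,b'$ we have
$$\delta_{b,b'}=\det\begin{pmatrix}b&1-b\\b'-1&b'\end{pmatrix}.$$
Multiplying by this and summing over $b'$ proves (ii). For (iii), introduce bits $b_i$, multiply by $\delta_{b_1,0}\prod_{i<n}\delta_{b_i+a_i,\,b_{i+1}}$ with addition modulo $2$, and sum over the $b_i$. The factors with odd $i$ form one block diagonal determinant, and those with even $i$ form another. For (iv), apply (iii) once for each $t$ in
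$\inv\phi=\sum_{t=1}^k\sum_j\one[\phi_j=t]\sum_{i<j}\one[\phi_i>t]$.
\end{proof}

For a word $\phi$ in the alphabet $[h]$, let $\sgn(\phi)$ be its sign if it is a permutation of $[h]$, and $0$ otherwise. The point of the next lemma is that the set of sites holding a letter may vary.

\begin{lem}\label{lem:sign}
Let $4h\le n$, and let $\Omega$ be a set of $3h$ sites, each holding a letter from $[h]$ or a blank. Let $\phi$ be the resulting word. Then the cost of $\sgn(\phi)$ is bounded by an absolute constant.
\end{lem}

\begin{proof}
Let $S\subset\Omega$ be the set of sites with a letter, and let $b_1<b_2<\cdots$ be the other sites of $\Omega$. Put $T=\{b_1,b_3,\dots\}$ and $T'=\{b_2,b_4,\dots\}$. By Lemma \ref{lem:rules}(iii), we may assume that the datum of each site tells which of $S,T,T'$ contains it. Give each $i\in T\cup T'$ a variable $y_i\in[h]$. Fix $h$ sites outside $\Omega$ and give them variables $t_1,\dots,t_h\in\Omega$.

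Let $M_0$ be the matrix of size $3h$ whose row $i\in\Omega$ is the unit vector $e_{\phi_i}$, $e_{h+y_i}$ or $e_{2h+y_i}$, according as $i$ lies in $S$, $T$ or $T'$. Let $\psi$ be the word which marks these three sets by $1,2,3$. Then
$$(-1)^{\inv\psi}\det M_0=\sgn(\phi)\sgn(y_T)\sgn(y_{T'}),$$
which vanishes unless $|S|=|T|=|T'|=h$.

For $Z\subset\Omega$ and a function $\chi$ on $\Omega^2$, define a matrix $M(Z,\chi)$ with $4h$ rows in $\bC^\Omega\oplus\bC^h$. Its row $i\in\Omega$ is $(e_i,0)$ if $i\notin Z$, and $(0,e_{y_i})$ if $i\in Z$. Its last $h$ rows are $(\chi(\cdot,t_j),0)$. If $|Z|=h$, exchanging the rows in $Z$ with the last $h$ rows gives
$$\det M(Z,\chi)=(-1)^h\sgn(y_Z)\det(\chi(i,t_j))_{i\in Z,\,j\in[h]}.$$
By Lemma \ref{lem:rules}, the product
$$(-1)^{\inv\psi}\det M_0\cdot\det M(T,\one[i<t])\cdot\det M(T',\one[i=t])$$
has bounded cost. When $|S|=h$, its sum over all $y_i$ and $t_j$ equals
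$$\sgn(\phi)\,(h!)^3\det(\one[b_{2i-1}<b_{2j}])_{i,j\in[h]}=(h!)^3\sgn(\phi),$$
since the last matrix is unitriangular. When $|S|\ne h$, both the product and $\sgn(\phi)$ vanish.
\end{proof}

\begin{prop}\label{prop:gram}
There is an absolute constant $C_0$ such that, for all positive integers $n$ and $K$, the function $\det(\delta_{k_i,l_j})_{i,j\in[n]}$ of the data $(k_i,l_i)\in[Kn]^2$ has cost at most $C_0K$.
\end{prop}

\begin{proof}
If $n\le3$, copy all the data to site $1$ bit by bit. Otherwise put $h=\lfloor n/4\rfloor\ge n/7$. Cut $[n]$ into at most $7$ pieces and $[Kn]$ into at most $7K$ pieces, all of size at most $h$. For pieces $I,I'$ of $[n]$ and $J$ of $[Kn]$, put $\gamma=(I,I',J)$ and
$$M_\gamma(i,j)=\one[i\in I,\ j\in I',\ k_i=l_j\in J].$$
Order the set $\Gamma$ of these triples, and note that $|\Gamma|\le343K$. Our matrix is $\sum_\gamma M_\gamma$. Multilinearity and the Laplace expansion give
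$$\det\Bigl(\sum_\gamma M_\gamma\Bigr)=\sum_{\phi,\psi\in\Gamma^n}(-1)^{\inv\phi+\inv\psi}\prod_\gamma\det M_\gamma[\phi^{-1}(\gamma),\psi^{-1}(\gamma)],$$
where non-square minors are zero. Add $\phi_i,\psi_i$ to the datum of site $i$. By Lemma \ref{lem:rules}(iv), it suffices to show that each minor has bounded cost.

Fix $\gamma$, and put $S=\phi^{-1}(\gamma)$ and $S'=\psi^{-1}(\gamma)$. The minor vanishes unless $S\subset I$, $S'\subset I'$, and the words $k_S,l_{S'}$ have all their letters in $J$. The indicator of these conditions has cost $0$. When they hold, identify $J$ with a subset of $[h]$. Then
$$\det M_\gamma[S,S']=\sum_{H\subset[h]}\sgn(k_SH)\sgn(l_{S'}H),$$
where $k_SH$ is the word $k_S$ followed by the elements of $H$ in increasing order. Choose $h$ sites outside $I\cup I'$, and let the $t$-th of them hold the letter $t$ if $t\in H$ and a blank otherwise. Each of the two signs now has bounded cost by Lemma \ref{lem:sign}, once we correct for the order of the sites by Lemma \ref{lem:rules}(iv) with $k=2$.
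\end{proof}

\begin{remark}\label{rem:gram}
Identify $(k_i,l_i)$ with a pair of unit vectors and extend each $A_i$ bilinearly. We obtain an expansion \eqref{eq:cost}, with $d\le C_0K$, of $\det(\mathbf u_i\cdot\mathbf v_j)_{i,j\in[n]}$ for arbitrary vectors $\mathbf u_i,\mathbf v_i$ of length $Kn$. It is a polynomial identity, so it holds over every commutative $\bC$-algebra. \qed
\end{remark}

\section{Jack functions and residues}

\subsection{Basic properties of Jack functions}

The facts in this subsection are taken from \cite[\S VI-10]{Mac} unless stated otherwise. We drop $\alpha$ from the notation. The functions $g_1,g_2,\dots$ are algebraically independent, $g_0=1$, and $g_k=0$ for $k<0$. The function $Q_\lambda$ is a positive multiple of the monic function $P_\lambda$, and
\begin{equation}\label{eq:cauchy}
\prod_{i,j}(1-x_iy_j)^{-1/\alpha}=\sum_\nu P_\nu(x)Q_\nu(y).
\end{equation}
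In $p$ variables we have $P_{\mu+(c^p)}=(z_1\cdots z_p)^cP_\mu$. Put $V(z)=\prod_{i<j}(z_i-z_j)$ and $\Delta(z)=\prod_{i\ne j}(1-z_i/z_j)$, and let $\CT$ be the mean over the unit torus. For $\ell(\mu),\ell(\nu)\le p$,
\begin{equation}\label{eq:orth}
\frac1{p!}\CT\,P_\mu(z)Q_\nu(z^{-1})\Delta(z)^{1/\alpha}=\delta_{\mu,\nu}\,\kappa_{\mu,p},
\end{equation}
with $\kappa_{\mu,p}>0$. For $\alpha=1/m$ the norm formula reads
\begin{equation}\label{eq:kappa}
\kappa_{\mu,p}=\prod_{i=1}^p\prod_{l=1}^{m-1}\frac{\mu_i+m(p-i)+l}{l}.
\end{equation}

Let $\cG$ be the linear map $z_1^{k_1}\cdots z_n^{k_n}\mapsto g_{k_1}\cdots g_{k_n}$. Equivalently, $\cG(f)=\CT f(z)\prod_{i,j}(1-x_j/z_i)^{-1/\alpha}$. By \eqref{eq:cauchy} and \eqref{eq:orth},
\begin{equation}\label{eq:G}
\cG\bigl(P_\lambda(z_1,\dots,z_n)\Delta(z)^{1/\alpha}\bigr)=n!\,\kappa_{\lambda,n}P_\lambda .
\end{equation}

From now on $\alpha=1/m$, except in Proposition \ref{prop:nonint}. Put $\theta_i=z_i\partial/\partial z_i$. In $n$ variables, $P_\lambda$ is an eigenfunction of
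$$\mathcal H=\sum_i\theta_i^2+m\sum_{i<j}\frac{z_i+z_j}{z_i-z_j}(\theta_i-\theta_j)$$
with eigenvalue $E_\lambda=\sum_i\lambda_i(\lambda_i+m(n+1-2i))$. In $p$ variables, put $\rho_i=\frac{p+1}2-i$, $U=\det(z_i^{\rho_j})$, and
\begin{equation}\label{eq:D}
D_p^\pm(X)=\frac1U\sum_{\sigma\in\fS_p}\sgn(\sigma)\prod_{i=1}^pz_i^{\rho_{\sigma(i)}}\prod_{i=1}^p\Bigl(X+\frac{m(p-1)}2\pm(\theta_i+m\rho_{\sigma(i)})\Bigr).
\end{equation}
Here $D_p^+$ is the Sekiguchi operator, and $D_p^-(X)=(-1)^pD_p^+(-X-m(p-1))$. By \cite[\S VI-3, Ex.~3 and \S VI-4, Ex.~2]{Mac},
\begin{equation}\label{eq:eig}
D^+_p(X)P_\nu=\prod_{i=1}^p(X+\nu_i+m(p-i))\,P_\nu,\qquad
D^-_p(X)P_\nu=\prod_{i=1}^p(X-\nu_i+m(i-1))\,P_\nu.
\end{equation}
The substitution $z\mapsto z^{-1}$ interchanges $D^+_p(X)$ and $D^-_p(X)$.

\subsection{A Laurent polynomial attached to a partition}

The construction below is a block version of the iterated residue of Felder and Veselov \cite{FV} for the Baker-Akhiezer function. Its integrand is that of \cite{AMOS}, and the symmetrization formula is of the Weyl type studied by Chalykh \cite{Ch}. A product of $m-1$ Macdonald operators applied to a kernel occurs, in a different form, in the work of Sun \cite{Sun}. We prove the statements in the form we need.

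For a function $f$ of $p$ variables, and distinct nonzero $z_1,\dots,z_p$, put
$$(R_pf)(z)=\operatorname*{Res}_{w_1=z_1}\cdots\operatorname*{Res}_{w_p=z_p}\frac{f(w)\Delta(w)^m}{w_1\cdots w_p\prod_{i,j\le p}(1-z_j/w_i)^m}.$$
This is a differential operator which commutes with $\fS_p$. Let $\Av_n$ denote the average over $\fS_n$, and put $\Pi_{p,n}=\prod_{i\le p<j\le n}(1-z_j/z_i)^{-m}$.

\begin{prop}\label{prop:R}
For $\ell(\mu)\le p\le n$ we have
\begin{gather}
\binom np\Av_n R_p\bigl[P_\mu(z_1,\dots,z_p)\,\Pi_{p,n}\bigr]=\kappa_{\mu,p}P_\mu(z_1,\dots,z_n),\label{eq:step}\\
R_p=((m-1)!)^{-p}\,D^+_p(1)D^+_p(2)\cdots D^+_p(m-1).\label{eq:factor}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{eq:cauchy} and \eqref{eq:orth}, the right side of \eqref{eq:step} equals
$$\frac1{p!}\oint P_\mu(w)\Delta(w)^m\prod_{i\le p,\,j\le n}(1-z_j/w_i)^{-m}\prod_{i=1}^p\frac{dw_i}{2\pi\sqrt{-1}\,w_i},$$
where each $w_i$ runs over a large circle. There is no pole at $w_i=0$, so this is a sum of residues at points $w_i=z_{j(i)}$. Suppose that $k\ge2$ of the $w_i$ go to the same $z_j$. The residue then extracts a Taylor coefficient of total degree $k(m-1)$ in these variables. It is zero, because $\Delta(w)^m$ vanishes there to order $mk(k-1)$. The injective maps $i\mapsto j(i)$ give the left side of \eqref{eq:step}.

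For $n=p$ we get $R_pP_\mu=\kappa_{\mu,p}P_\mu$. By \eqref{eq:kappa} and \eqref{eq:eig}, the two sides of \eqref{eq:factor} agree on symmetric polynomials. The elementary symmetric polynomials are local coordinates where the $z_i$ are distinct, so the two differential operators coincide.
\end{proof}

Let $\lambda$ have length $n$ and $r$ distinct parts. Let $n=n_1>\dots>n_r$ be its column lengths, and put $n_{r+1}=0$. Let $c_a$ be the number of columns of length $n_a$, and let $\lambda^{(a)}$ consist of the columns of length at most $n_a$. Define
$$\Psi_r=(z_1\cdots z_{n_r})^{c_r},\qquad
\Psi_a=(z_1\cdots z_{n_a})^{c_a}R_{n_{a+1}}\bigl[\Psi_{a+1}\Pi_{n_{a+1},n_a}\bigr],\qquad
F_\lambda=\Psi_1\,\Delta(z_1,\dots,z_n)^m.$$
By induction, \eqref{eq:step} and \eqref{eq:G} give
\begin{equation}\label{eq:GF}
\Av_n\Psi_1=\gamma_\lambda P_\lambda(z),\qquad
\cG(F_\lambda)=n!\,\gamma_\lambda\kappa_{\lambda,n}P_\lambda,\qquad
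\gamma_\lambda=\prod_{a=2}^r\kappa_{\lambda^{(a)},n_a}\binom{n_{a-1}}{n_a}^{-1}>0.
\end{equation}

\begin{prop}\label{prop:F}
The function $F_\lambda$ is a Laurent polynomial which vanishes whenever two variables coincide. Every exponent $k$ of $z_i$ in $F_\lambda$ satisfies $|k-\lambda_i|\le m(n-1)$.
\end{prop}

\begin{proof}
Fix the $n_a$ and let $c=(c_1,\dots,c_r)$ vary. Let $\mathcal A$ be the algebra generated by the fractions $z_i/(z_i-z_j)$. It is stable under the $\theta_i$, and it contains the kernels $\Pi$ and the coefficients of \eqref{eq:D}. By \eqref{eq:factor}, $z^{-\lambda}\Psi_1$ is a polynomial in $c$ with coefficients in $\mathcal A$. It is invariant under the stabilizer $\fS_\lambda$ of $\lambda$.

Hence $(\mathcal H-E_\lambda)\Psi_1=z^\lambda f(c;z)$, where $f$ is polynomial in $c$ and $\fS_\lambda$-invariant. By \eqref{eq:GF},
$$\sum_{\sigma\in\fS_n/\fS_\lambda}\sigma(z^\lambda)\,\sigma(f)=0$$
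for all positive integers $c_a$. For generic $z$, the maps $c\mapsto\sigma(z^\lambda)$ are distinct exponential functions, so they are linearly independent over the polynomials in $c$. Therefore $f=0$, that is, $\mathcal H\Psi_1=E_\lambda\Psi_1$.

Let $e$ be the order of $\Psi_1$ along $z_i=z_j$. The most singular term of this equation gives $e(e-1)+2me=0$. Thus $e\ge1-2m$, and $F_\lambda$ has order at least $1$ there. Finally, elements of $\mathcal A$ stay bounded when one variable tends to $0$ or $\infty$, and the exponents in $\Delta^m$ are at most $m(n-1)$ in absolute value. This gives the last assertion.
\end{proof}

\begin{prop}\label{prop:vertex}
Suppose that $\lambda$ has $n$ parts, all distinct. Put $s_i=\lambda_i-mi$ and $b(x)=\binom{x-1}{m-1}$. For $\pi\in\fS_n$, the coefficient of $\prod_iz_i^{s_i+m\pi(i)}$ in $F_\lambda$ is
$$(-1)^{(m-1)\binom n2}\sgn(\pi)\prod_{\pi(i)>\pi(j)}b(s_i-s_j).$$
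\end{prop}

\begin{proof}
Write $i\prec j$ if $\pi(i)<\pi(j)$. We expand in the region where $|z_i|\ll|z_j|$ for $i\prec j$, and follow the leading terms. That of $(1-z_j/z_i)^{-m}$ is $(-z_i/z_j)^m$ if $i\prec j$, and $1$ otherwise. The operator $D_p^+(X)$ multiplies a leading term $z^\nu$ by
$\prod_{i\le p}(X+\nu_i+m\,\#\{k\le p:k\prec i\})$.

Consider the step which introduces $z_j$ and applies $R_{j-1}$. Just before $R_{j-1}$ acts, the leading exponent of $z_i$ for $i<j$ is
$$\nu_i=\lambda_i-\lambda_j+m\,\#\{k:i<k\le j,\ i\prec k\}-m\,\#\{k<i:k\prec i\}.$$
So $\nu_i+m\,\#\{k<j:k\prec i\}=s_i-s_j-m\one[j\prec i]$. By \eqref{eq:factor}, the pair $i<j$ contributes $b(s_i-s_j)$ if $j\prec i$. If $i\prec j$, it contributes $-b(s_j-s_i)$, including the sign from $\Pi_{j-1,j}$. These numbers are nonzero.

The leading exponent of $z_i$ in $\Psi_1$ is $\lambda_i+m(n-i)-m(\pi(i)-1)$. Multiplying by the leading term $\prod_{j\prec i}(-z_i/z_j)^m$ of $\Delta^m$ proves the claim.
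\end{proof}

\section{Jacobi-Trudi type formula for two distinct parts}

Let $\lambda=(L_1^p,L_2^q)$ with $L_1>L_2>0$. Put $n=p+q$, $c=L_1-L_2$, and
$$\xi(i)=i-\frac{n+1}2,\qquad
\eta(j)=\begin{cases}\frac{p+1}2-j&(j\le p),\\[2pt] p+\frac{q+1}2-j&(j>p).\end{cases}$$
For $1\le l\le m-1$, choose complex numbers $\beta_l,\beta_l'$ with
\begin{equation}\label{eq:beta}
\beta_l+\beta_l'=2m-l+1,\qquad \beta_l^2+\beta_l'^2=-(l-1)(2m+l+1).
\end{equation}
For $\mathbf i,\mathbf j\in[n]^m$ put
\begin{align*}
w_l={}&c+l+\frac{m(n-1)}2\\
&-(-1)^l\Bigl(\sum_{k<l}\bigl(\xi(i_k)+\eta(j_k)\bigr)-(m+l-1)\xi(i_l)+\beta_l\eta(j_l)+\beta'_l\eta(j_{l+1})\Bigr),
\end{align*}
and
$$w(\mathbf i,\mathbf j)=\begin{cases}
\prod_{l\text{ odd}}w_l&\text{if $j_1,\dots,j_m\le p$},\\
\prod_{l\text{ even}}w_l&\text{if $j_1,\dots,j_m> p$},\\
0&\text{otherwise}.\end{cases}$$
Let $p_l=p$ for odd $l$ and $p_l=q$ for even $l$. Write $[X]_k=\prod_{i=0}^{k-1}(X+mi)$ and $N_\lambda=\prod_{l=1}^{m-1}[c+l]_{p_l}$.

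\begin{thm}\label{thm:two}
With $\kappa_{\lambda,n}$ as in \eqref{eq:kappa}, we have
$$P^{(1/m)}_\lambda=\frac1{\kappa_{\lambda,n}N_\lambda}\,\hdet{2m}\bigl(w(\mathbf i,\mathbf j)\,g_{\lambda_{j_1}+i_1+\dots+i_m-j_1-\dots-j_m}\bigr)_{[n]}.$$
\end{thm}

\begin{proof}
Write $u=(z_1,\dots,z_p)$, $v=(z_{p+1},\dots,z_n)$ and $\Pi=\Pi_{p,n}$. Abbreviate $u^t=\prod_iu_i^t$ and $v^t=\prod_jv_j^t$. By {\it block $l$} we mean $u$ for odd $l$ and $v$ for even $l$.

{\it Step 1: sharing the operators between the blocks.} Since $D^+_p(l)\,u^c=u^cD_p^+(c+l)$ as operators, \eqref{eq:factor} gives
$$\frac{\Psi_1}{\kappa_{(c^p),p}}=u^{L_1}v^{L_2}\prod_{l=1}^{m-1}\frac{D_p^+(c+l)}{[c+l]_p}\;\Pi .$$
Expand $\Pi=\sum_\nu Q_\nu(u^{-1})P_\nu(v)$. By \eqref{eq:eig}, the operator $D_p^+(X)/[X]_p$ acting on $u$ and the operator $D_q^-(X)/[X]_q$ acting on $v$ both multiply the term $\nu$ by
$$\prod_{i\le\ell(\nu)}\frac{X-\nu_i+m(i-1)}{X+m(i-1)}.$$
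Let $\mathcal D_l$ be $D_p^+(c+l)$ acting on $u$ for odd $l$, and $D_q^-(c+l)$ acting on $v$ for even $l$. Then
\begin{equation}\label{eq:shared}
\frac{N_\lambda}{\kappa_{(c^p),p}}F_\lambda=u^{L_1}v^{L_2}\Delta(z)^m\,\mathcal D_{m-1}\cdots\mathcal D_1\Pi .
\end{equation}

{\it Step 2: each operator uses three determinants.} Put $z_k=e^{\zeta_k}$ and regard everything as a function of $\zeta$. Let
$$W=\det(z_k^{\xi(i)})_{k,i\in[n]},\qquad U_l=\det(z_k^{\eta(j)})_{k,j\text{ in block }l}.$$
Up to sign, each is the product of the factors $2\sinh\frac12(\zeta_k-\zeta_{k'})$ over all pairs of its variables. With $\varepsilon=(-1)^{m\binom n2}$ we have
$$\Delta^m=\varepsilon W^{2m},\qquad \Pi=\varepsilon\,u^{mq/2}v^{-mp/2}(U_1U_2/W)^m.$$

Fix $l$. Take commuting symbols $\epsilon_k$ with $\epsilon_k^2=0$, one for each $k$ in block $l$, and let $[\epsilon]$ extract the coefficient of their product. Let $\tau$ be the vector with entries $(-1)^{l-1}\epsilon_k$ in block $l$ and $0$ elsewhere. Put $Y_l=\exp\bigl((c+l+\frac{m(p_l-1)}2)\sum_k\epsilon_k\bigr)$. Definition \eqref{eq:D} says that
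\begin{equation}\label{eq:jet}
(\mathcal D_lf)(\zeta)=[\epsilon]\;Y_l\,\frac{U_l(\zeta+m\tau)}{U_l(\zeta)}\,f(\zeta+\tau).
\end{equation}
Each factor of $U_l$ involves two variables of block $l$, and each factor of $W/U_l$ involves at most one. Since $\epsilon_k^2=0$, Taylor expansion of the logarithms gives
$$\mathsf U(t):=\frac{U_l(\zeta+t\tau)}{U_l(\zeta)}=e^{tA+t^2B},\qquad
\mathsf W(t):=\frac{W(\zeta+t\tau)}{W(\zeta)}=e^{tA'+t^2B},$$
where $A,A',B$ do not depend on $t$, and $B$ is the same in both formulas. It follows that
\begin{equation}\label{eq:trade}
\mathsf U(m)\,\mathsf U(1)^{m-l+1}\,\mathsf W(1)^{-(m+l-1)}=\mathsf W(-(m+l-1))\,\mathsf U(\beta_l)\,\mathsf U(\beta'_l).
\end{equation}
Indeed, the coefficients of $A'$ agree, and those of $A$ and $B$ agree by \eqref{eq:beta}.

Define $H_0=u^{mq/2}v^{-mp/2}U_2$ and
\begin{equation}\label{eq:H}
H_l(\zeta)=[\epsilon]\;Y_l\,H_{l-1}(\zeta+\tau)\,W(\zeta-(m+l-1)\tau)\,U_l(\zeta+\beta_l\tau)\,U_l(\zeta+\beta_l'\tau).
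\end{equation}
We claim that, for $1\le l\le m$,
$$\mathcal D_{l-1}\cdots\mathcal D_1\Pi=\varepsilon\,W^{-(m+l-1)}\,U_l^{m-l+1}\,U_{l+1}^{m-l}\,H_{l-1}.$$
This holds for $l=1$. By \eqref{eq:jet} and \eqref{eq:trade}, applying $\mathcal D_l$ replaces $H_{l-1}$ with $H_l/(WU_l^2)$. As $U_{l+2}=U_l$, this is the claim for $l+1$. Taking $l=m$, we find that \eqref{eq:shared} equals
\begin{equation}\label{eq:final}
u^{L_1}v^{L_2}\,W\,U_m\,H_{m-1}.
\end{equation}

{\it Step 3: expansion.} Expression \eqref{eq:final} is built from $m$ copies of each of $W$, $U_1$ and $U_2$, which we number as follows. The function $H_0$ contains copy $1$ of $U_2$. Formula \eqref{eq:H} adds copy $l$ of $W$ and copies $l,l+1$ of $U_l$. The two determinants displayed in \eqref{eq:final} are copy $m$ of $W$ and copy $m$ of $U_m$.

Expand copy $s$ of $W$ as a sum over $\sigma_s\in\fS_n$, and copy $s$ of $U_1U_2$ as a sum over $\pi_s\in\fS_p\times\fS_q$. Fix a variable $z_k$, and put $i_s=\sigma_s(k)$ and $j_s=\pi_s(k)$. If $k$ is in block $l$, the exponent of $z_k$ in the corresponding term of $H_{l-1}$ is
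$$(-1)^{l-1}\frac{m(n-p_l)}2+\sum_{s<l}\bigl(\xi(i_s)+\eta(j_s)\bigr).$$
Hence extracting the coefficient of $\epsilon_k$ in \eqref{eq:H} produces exactly the factor $w_l$. The exponent of $z_k$ in \eqref{eq:final} is $\lambda_{j_1}+\sum_s(i_s-j_s)$.

Thus $\cG$ sends \eqref{eq:final} to the alternating sum of products of entries of our array, taken over all $\sigma_s\in\fS_n$ and $\pi_s\in\fS_p\times\fS_q$. In the hyperdeterminant we may fix $\pi_1$ and drop the factor $1/n!$. If $\pi_1\in\fS_p\times\fS_q$, the zeros of $w$ force every $\pi_s$ into this subgroup. So the sum is $p!\,q!$ times the hyperdeterminant. By \eqref{eq:GF} and \eqref{eq:shared}, it is also $p!\,q!\,\kappa_{\lambda,n}N_\lambda P_\lambda$.
\end{proof}

A constant can be absorbed into one slice of the array. So this theorem and \eqref{eq:Mat} prove Theorem \ref{thm:main}(a).

\begin{example}
For $m=1$ we have $w=1$, and Theorem \ref{thm:two} is the Jacobi-Trudi formula. For $m=2$ and $p=q=1$, the nonzero weights are $c+5-2i_1$ for $\mathbf j=(1,1)$ and $1$ for $\mathbf j=(2,2)$. The theorem then reads
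\begin{multline*}
(L_1+3)(L_2+1)(c+1)\,P^{(1/2)}_{(L_1,L_2)}\\
=(c+3)g_{L_1}g_{L_2}-(2c+4)g_{L_1+1}g_{L_2-1}+(c+1)g_{L_1+2}g_{L_2-2}.
\end{multline*}
\end{example}

\section{Jack functions of arbitrary shapes}

\subsection{Existence of a hyperdeterminantal expression}

The following theorem gives Theorem \ref{thm:main}(b).

\begin{thm}\label{thm:all}
There is an even $d\le Cm^3r^3$, depending only on $m$ and $r$, with the following property. If $\lambda$ has length $n$ and at most $r$ distinct parts, then $Q_\lambda^{(1/m)}$ is a hyperdeterminant of order $d$ and size $n$. Its entries are linear combinations of those $g_k$ for which $|k-\lambda_i|\le m(n-1)$ for some $i$.
\end{thm}

\begin{proof}
We may assume that $\lambda$ has exactly $r$ distinct parts, since $d$ can be increased in \eqref{eq:cost}. Let $E$ be the set of integers $k$ in the statement, so that $|E|\le2mrn$. Put $X=\{2^e:0\le e<|E|\}$. The Vandermonde matrix $(x^k)_{x\in X,\,k\in E}$ is invertible. So there are linear combinations $\hat g(x)$ of the $g_k$, $k\in E$, with $\sum_{x\in X}x^k\hat g(x)=g_k$ for all $k\in E$. By Proposition \ref{prop:F},
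\begin{equation}\label{eq:grid}
\cG(F_\lambda)=\sum_{x\in X^n}F_\lambda(x)\,\hat g(x_1)\cdots\hat g(x_n).
\end{equation}
Suppose that $F_\lambda$, as a function on $X^n$, has an expansion \eqref{eq:cost} with $d-1$ permutations, where $d$ is even. Then \eqref{eq:grid} equals
$$\hdet{d}\Bigl(\sum_{x\in X}A_{i_1}(x;i_2,\dots,i_d)\,\hat g(x)\Bigr)_{[n]}.$$
By \eqref{eq:GF}, it therefore suffices to show that $F_\lambda$ has cost $O(m^3r^3)$ on $X^n$.

Introduce variables $t_{i,a}$ for $1\le a<r$ and $i\le n_{a+1}$, subject to $t_{i,a}^m=0$. Let $\mathcal R_i$ be the algebra generated by the $t_{i,a}$ with fixed $i$. Put $z_i^{(1)}=x_i$ and $z_i^{(a+1)}=z_i^{(a)}+t_{i,a}$, and write $z^{(a)}=(z_i^{(a)})_{i\le n_a}$. For distinct $x_i$, the residue definition of $R_p$ shows that $F_\lambda(x)$ is the coefficient of $\prod t_{i,a}^{m-1}$ in
\begin{equation}\label{eq:integrand}
\pm Z\,V(x)^m\prod_{a=1}^r\mathcal C_a^{\,m},\qquad
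\mathcal C_a=\frac{V(z^{(a)})\,V(z^{(a+1)})}{\prod_{i\le n_a,\ j\le n_{a+1},\ i\ne j}\bigl(z_j^{(a+1)}-z_i^{(a)}\bigr)},
\end{equation}
where $Z$ is a Laurent monomial in the $z_i^{(a)}$. We now allow $A_i$ in \eqref{eq:cost} to take values in $\mathcal R_i$. Cost is still subadditive under products. Extracting the coefficient does not increase it, because this is done in each $\mathcal R_i$ separately. The factor $ZV(x)^m$ has cost at most $m$.

Fix $a$, and write $z=z^{(a)}$, $w=z^{(a+1)}$, $k=n_a$ and $p=n_{a+1}$. The Cauchy-Vandermonde determinant is
$$\det\Bigl(\frac1{w_1-z_i},\dots,\frac1{w_p-z_i},z_i^{k-p-1},\dots,z_i,1\Bigr)_{i\le k}=\pm\frac{V(z)V(w)}{\prod_{i,j}(w_j-z_i)}.$$
In this identity of rational functions, multiply column $j\le p$ by $w_j-z_j$ and add an identity block. This gives $\mathcal C_a=\pm\det(B+B')$ for the following $n\times n$ matrices. We have $B_{ij}=z_i^{k-j}$ if $i\le k$ and $p<j\le k$, and $B_{ij}=\delta_{i,j}$ otherwise. We have $B'_{ij}=(w_j-z_j)/(w_j-z_i)$ if $i\le k$, $j\le p$ and $i\ne j$, and $B'_{ij}=0$ otherwise.

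Since $(z_i-x_i)^{mr}=0$, for distinct $x_1,\dots,x_n$ and for $i\le k$, $j\le p$ we have
$$B'_{ij}=\sum_{y\in X}\sum_{e=0}^{mr-1}\delta_{y,x_i}(z_i-x_i)^e\cdot\frac{\one[y\ne x_j]\,(w_j-z_j)}{(w_j-y)^{e+1}},$$
where the last fraction is read as $0$ for $y=x_j$. Also, $B_{ij}$ is the scalar product of row $i$ of $B$ with the $j$-th unit vector. Hence $B_{ij}+B'_{ij}=\mathbf u_i\cdot\mathbf v_j$, where $\mathbf u_i$ and $\mathbf v_i$ have entries in $\mathcal R_i$, depend only on $x_i$, and have length
$$n+mr|X|\le3m^2r^2n.$$

Replace each $\mathcal C_a$ in \eqref{eq:integrand} by $\pm\det(\mathbf u_i\cdot\mathbf v_j)$, which is defined on all of $X^n$. The resulting formula for $F_\lambda(x)$ remains true when two of the $x_i$ coincide, since both $V(x)$ and $F_\lambda(x)$ then vanish. By Remark \ref{rem:gram}, the total cost is at most $m+mr\cdot3C_0m^2r^2$.
\end{proof}

\subsection{Lower bounds for the order}

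\begin{thm}\label{thm:lower}
Let $m\ge2$ and $k\ge1$. There is a partition $\lambda$ of length $2k$ with the following property. If $Q_\lambda^{(1/m)}$ is a hyperdeterminant of order $d$ and size $N$ whose entries are linear combinations of one-row functions, then $\binom Nk^d\ge k!$.
\end{thm}

\begin{proof}
Let $n=2k$ and $b(x)=\binom{x-1}{m-1}$. For $s\in\bC^n$, consider the matrix indexed by $\sigma,\tau\in\fS_k$ with entries
$$M_s(\sigma,\tau)=\prod_{\sigma(i)>\tau(j)}b(s_i-s_{k+j})\prod_{\sigma(i)\le\tau(j)}b(s_{k+j}-s_i).$$
The zeros of $b$ are $1,\dots,m-1$. Choose $s$ with $s_i-s_{k+i}=1$ for all $i$, and with $s_i-s_{k+j}$ non-integral for $i\ne j$. Then $M_s(\sigma,\tau)\ne0$ if and only if $\sigma(i)\le\tau(i)$ for all $i$, that is, $\sigma=\tau$. So $\det M_s$ is a nonzero polynomial in $s$.

The partitions with $\lambda_i-\lambda_{i+1}>2mn$ for all $i\le n$, where $\lambda_{n+1}=0$, are Zariski dense in $\bC^n$. Choose one for which $M_s$ is invertible at $s_i=\lambda_i-mi$. By Proposition \ref{prop:F}, the exponents of the different variables in $F_\lambda$ lie in disjoint sets of positive integers. Thus $\cG(F_\lambda)$ is a multilinear form in $n$ disjoint sets of the indeterminates $g_1,g_2,\dots$, with the same coefficients as $F_\lambda$.

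Differentiate $\cG(F_\lambda)$ once in each of the variables $g_{s_i+m(2\sigma(i)-1)}$, $i\le k$, and take the coefficient of $\prod_{j\le k}g_{s_{k+j}+2m\tau(j)}$. The result is given by Proposition \ref{prop:vertex} with $\pi(i)=2\sigma(i)-1$ and $\pi(k+j)=2\tau(j)$. It equals $M_s(\sigma,\tau)$ times a nonzero factor depending only on $\sigma$ and a nonzero factor depending only on $\tau$. Hence these $k!$ derivatives are linearly independent. Now apply \eqref{eq:GF} and Proposition \ref{prop:der}.
\end{proof}

For $r\ge2$, take $k=\lfloor r/2\rfloor\ge r/3$ and $N=2k$. Then $4^{kd}\ge k!\ge(k/e)^k$, so $d\ge\frac12\log_2r-2$. This proves Theorem \ref{thm:main}(c), which is trivial for $r=1$.

\begin{remark}\label{rem:size}
Since $\binom Nk\le(eN/k)^k$, the theorem also gives $N\ge(k/e)^{1+1/d}$. So for $m\ge2$, no fixed order serves for all shapes even if the size may be a constant multiple of the length. \qed
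\end{remark}

The last proposition gives Theorem \ref{thm:main}(d).

\begin{prop}\label{prop:nonint}
Suppose that $t=1/\alpha$ is not an integer. If $Q^{(\alpha)}_{(L,L)}$ is a hyperdeterminant of order $d$ and size $N$ whose entries are linear combinations of the $g_k$, then $N^d\ge2L$.
\end{prop}

\begin{proof}
By \eqref{eq:G}, $Q_{(L,L)}$ is a nonzero multiple of $\sum_{k=-L}^La_kg_{L+k}g_{L-k}$, where
$$a_k=\frac{(-1)^k\,\Gamma(2t+1)}{\Gamma(t+1+k)\,\Gamma(t+1-k)}$$
is the $k$-th Fourier coefficient of $|1-z|^{2t}$. As $t$ is not an integer, $a_k=a_{-k}\ne0$. The derivatives with respect to $g_1,\dots,g_{2L}$ are therefore nonzero multiples of $g_{2L-1},\dots,g_0$, and they are linearly independent. Apply Proposition \ref{prop:der} with $k=1$.
\end{proof}

\section{Appendix: A bordered Toeplitz hyperdeterminant}

Here we rewrite the iterated integral of \cite{AMOS} as one hyperdeterminant of order $2m$. Its size is larger than $\ell(\lambda)$, which is unavoidable in general by Remark \ref{rem:size}.

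Keep the notation $n_a,c_a,\lambda^{(a)}$ of \S3, and put $M=|\lambda|$. The lexicographically ordered sets
\begin{align*}
\mathcal I&=\{(1,i):i\in[n_1]\}\cup\{(a,i):2\le a\le r+1,\ -M<i\le n_a\},\\
\mathcal J&=\{(a,j):1\le a\le r,\ -M<j\le n_a\}
\end{align*}
both have $rM+\sum_an_a$ elements. We call $a$ the level of a label. Put $f_1(k)=g_k$, and $f_a(k)=\delta_{k,0}$ for $a\ge2$. Define an array $T$ on $\mathcal I^m\times\mathcal J^m$ with two kinds of entries,
\begin{align*}
T\bigl((a,i_1),\dots,(a,i_m);(a,j_1),\dots,(a,j_m)\bigr)&=f_a\Bigl(c_a+\sum_s(i_s-j_s)\Bigr),\\
T\bigl((a_1+1,j_1),\dots,(a_m+1,j_m);(a_1,j_1),\dots,(a_m,j_m)\bigr)&=1,
\end{align*}
and zeros elsewhere.

\begin{prop}
We have
$\hdet{2m}(T)=\pm((rM)!)^{m-1}\prod_{a=1}^r\kappa_{\lambda^{(a)},n_a}\cdot P^{(1/m)}_\lambda$.
\end{prop}

\begin{proof}
The labels of level $1$ in $\mathcal I$ occur only in entries of the first kind. Counting level by level, we see that a nonzero term has exactly $n_a$ factors of the first kind at level $a$, and $rM$ factors of the second kind. For each $s$, the factors of the first kind use the labels $j_s\in\{k-\nu_k:k\le n_a\}$ at level $a$ and the labels $i_s\in\{k-\nu_k:k\le n_{a+1}\}$ at level $a+1$. Here $\nu=\nu^{a,s}$ is the same partition in both sets, with $\ell(\nu)\le n_{a+1}$ and $\nu_1\le M$.

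Group the terms according to these partitions. The factors of the second kind contribute $((rM)!)^{m-1}$. Up to a constant, the Laplace signs of the coordinates $i_s$ and $j_s$ are both $(-1)^{\sum_a|\nu^{a,s}|}$, so they cancel. Put $\nu^{0,s}=\emptyset$. By the bialternant formula for Schur polynomials, the minor at level $a$ is
$$\frac1{n_a!}\CT\prod_{i=1}^{n_a}\Bigl(z_i^{-c_a}\sum_kf_a(k)z_i^k\Bigr)\prod_{s=1}^ms_{\nu^{a-1,s}}(z)\,s_{\nu^{a,s}}(z^{-1})\cdot\Delta(z)^m.$$
By homogeneity, only partitions with $\sum_s|\nu^{a,s}|=|\lambda^{(a+1)}|\le M$ for all $a<r$ contribute. So the bound on $\nu_1$ can be dropped.

Summing over the $\nu^{a,s}$ now joins the variables $z$ of level $a$ to the variables $w$ of level $a+1$ by the kernel $\prod_{i,j}(1-w_j/z_i)^{-m}$. Take the constant terms in the order $r,r-1,\dots,1$. By \eqref{eq:cauchy} and \eqref{eq:orth}, level $a+1$ contributes the constant $\kappa_{\lambda^{(a+1)},n_{a+1}}$ and passes $P_{\lambda^{(a+1)}}(z^{-1})$ to level $a$. Level $1$ gives $\kappa_{\lambda,n}P_\lambda$.
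\end{proof}

\end{document}
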